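\documentclass[twocolumn,prd,amsmath]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Mp}{M_{\rm Pl}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Complex Genesis: Violating the Null Energy Condition\\ with No Stable Superluminal Background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Lorentz-invariant theory of a complex scalar, with second-order field equations, that violates the Null Energy Condition (NEC) stably and in which every stable background is subluminal. No symmetry or smallness of the background is assumed, and the statement survives minimal coupling to Einstein gravity and matter. The theory has a Poincar\'e-invariant vacuum with positive forward amplitudes, an exact Genesis solution, and stable solutions of arbitrarily small energy density leading from one to the other. This removes the superluminality left in DBI Genesis, and shows that a stable violation of the NEC need not be accompanied by superluminality on some other stable background.
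\end{abstract}

\maketitle

Matter obeys the NEC if $T_{\mu\nu}n^\mu n^\nu\geq0$ for all null $n^\mu$. In a flat universe governed by Einstein's equations this gives $\dot H\leq 0$, so a bounce, or a Genesis from a static past, needs matter that violates it. Such matter tends to be either unstable or superluminal. For scalar Lagrangians containing only first derivatives this is a theorem~\cite{DGNR}. Superluminality, in turn, obstructs a conventional ultraviolet completion~\cite{Adams}.

Galileons~\cite{galileon} escape the theorem and support a stable Genesis solution~\cite{NRT,GG}, which can be made strictly subluminal~\cite{SGG}. Superluminality then reappears on \emph{other} stable backgrounds of the same theory. Nicolis, Rattazzi and Trincherini asked whether this link is an accident of their Lagrangian or a general fact~\cite{NRT}. The DBI Genesis of Hinterbichler, Joyce, Khoury and Miller~\cite{DBI} combines a radiatively stable NEC-violating solution with a stable Poincar\'e-invariant vacuum, but weak deformations of that vacuum are superluminal. Its two phases also cannot be joined through healthy homogeneous configurations~\cite{Rubakov}.

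Later models improved matters near particular solutions. Rubakov made the superluminality near the vacuum undetectably small, while noting that a completion would need subluminality on every allowed background~\cite{Rubakov}. Elder, Joyce and Khoury found a stable, subluminal trajectory from a NEC-satisfying phase into Genesis~\cite{EJK}. Theories beyond Horndeski can be subluminal on cosmological solutions, even with extra matter~\cite{MRV,An}. Wider surveys, however, found superluminality once matter is added~\cite{ESV}, in all dilation-invariant cubic models~\cite{Kolevatov}, in multi-galileons~\cite{multi}, and next to stable bounces~\cite{Dobre}. The last of these works concluded that bounces appear inseparable from it.

In this Letter we show that the link is not general. We give a minimally coupled theory with these properties:
\begin{enumerate}
\item It has a stable, Poincar\'e-invariant vacuum.
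\item The tree-level $2\to2$ amplitudes about this vacuum obey the positivity conditions from analyticity.
\item It has an exact $1/t$ solution that violates the NEC stably.
\item \emph{Every} stable background is subluminal, however large or inhomogeneous. This includes all weak deformations of the vacuum.
\item Stable solutions of arbitrarily small energy density run from the vacuum region to the $1/t$ solution.
\item Loop corrections to that solution are parametrically small.
\end{enumerate}
Here ``subluminal'' means that no speed exceeds that of light. Properties 1--5 are derived exactly, while Property 6 rests on power counting, as in~\cite{DBI}. Property 4 is the main result, and we prove it with dynamical gravity and matter included.

The mechanism is holomorphy. Galileon sound speeds depend on second derivatives of the background, which can be arbitrarily large. If the galileon term is holomorphic in a complex field, these derivatives shift the two real modes in opposite directions. One mode then becomes unstable long before the other reaches the light cone.

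{\it The Theory}: We use signature $(-+++)$. For $\Phi=\phi+i\chi$ and $\Phi_\mu=\partial_\mu\Phi$, define
\begin{gather}
X=-(\partial\phi)^2,\quad Y=-(\partial\Phi)^2,\quad
h^{\mu\nu}=g^{\mu\nu}+\frac{\Phi^\mu\Phi^\nu}{Y},\nonumber\\
\Pi_{\mu\nu}=h_\mu^{\ \alpha}h_\nu^{\ \beta}\nabla_\alpha\nabla_\beta\Phi,\qquad \Pi=\Pi^\mu_{\ \mu}.
\end{gather}
Note that $Y$ is complex and that $h^{\mu\nu}\Phi_\nu=0$. The Lagrangian is
\begin{align}
{\cal L}={}&-\frac{f_1}{2}(\partial\phi)^2-\frac{f_2}{2}(\partial\chi)^2-V-\kappa\re\Pi\nonumber\\
&+\frac{\eps}{4}\Big[(X-U)^2+99\,|Y-U|^2\Big],
\label{L}
\end{align}
where $f_1,f_2,V,\kappa,U$ and $\eps>0$ are smooth real functions of $\phi$. The number 99 is chosen for convenience and is not a tuning. We impose a single inequality, on the support of $\kappa$:
\begin{equation}
\Sigma\equiv|f_1|+|f_2|+2|\kappa'|+\gamma<\frac{\eps U}{4}\qquad({\rm stiffness}).
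\label{stiff}
\end{equation}
Here $\gamma=\kappa^2/\Mp^2$ with Einstein gravity, and $\gamma=0$ in fixed flat space. Backgrounds must have $Y\neq0$ when $\phi$ lies in this support. We will see that the stable ones stay away from that pole.

For real $\Phi$, the $\kappa$ term is kinetic gravity braiding~\cite{KGB} with an $X$-independent diffusivity~\cite{fluid}. The operator $|Y|^2$ and complex galileons have appeared in supersymmetric models~\cite{susy}, where the gradient instability of the second scalar was treated as a defect. Here we make use of it.

Since $\Pi=\square\Phi-\frac12\partial\Phi\cdot\partial\ln Y$, the term $-\kappa\Pi$ equals $W\cdot\partial\Phi$ up to a total derivative, with $W_\mu=\partial_\mu\kappa+\frac12\kappa\,\partial_\mu\ln Y$. Varying $\Phi$ at fixed $\kappa$ gives $J^\mu\partial_\mu\delta\Phi$, where
\begin{align}
J^\mu&=W^\mu+\Phi^\mu\,\nabla\!\cdot\!(\kappa\partial\Phi)/Y=h^{\mu\nu}\partial_\nu\kappa+\kappa j^\mu,\nonumber\\
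j^\mu&=\tfrac12h^{\mu\nu}\partial_\nu\ln Y+\Phi^\mu\Pi/Y .
\end{align}
In terms of $u_\mu=-\Phi_\mu/\sqrt Y$ we have $j^\mu=u^\mu\nabla\!\cdot u-u\cdot\!\nabla u^\mu$. Hence $\nabla_\nu h^{\mu\nu}+j^\mu=2\Phi^\mu\Pi/Y$, and $\nabla\cdot j$ is given by the Raychaudhuri identity, which holds equally for complex $u$. This gives
\begin{align}
\nabla\!\cdot\! J={}&h^{\mu\nu}\nabla_\mu\nabla_\nu\kappa+\frac{2\Pi}{Y}\,\partial\kappa\cdot\partial\Phi\nonumber\\
&+\frac{\kappa}{Y}\left(\Pi^2-\Pi_{\mu\nu}\Pi^{\mu\nu}-R_{\mu\nu}\Phi^\mu\Phi^\nu\right).
\label{divJ}
\end{align}
The full variation of the $\kappa$ term is $-\re[\kappa'\Pi\,\delta\phi+(\nabla\!\cdot\! J)\,\delta\Phi]$, so the field equations are second order. Varying the metric gives its stress tensor,
\begin{equation}
T^{(\kappa)}_{\mu\nu}=\re\Big[g_{\mu\nu}W\!\cdot\partial\Phi-2W_{(\mu}\Phi_{\nu)}-\frac{\Phi_\mu\Phi_\nu}{Y}\nabla\!\cdot\!(\kappa\partial\Phi)\Big].
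\label{T}
\end{equation}

{\it Perturbations of an Arbitrary Background}: Short waves are governed by the principal symbol $Z(\xi)$, a symmetric $2\times2$ matrix quadratic in the covector $\xi$. We write a polarization as a complex number $r$ with $|r|=1$, and denote the corresponding diagonal element by $Z(\xi;r)$. It is obtained by shifting $\nabla_\mu\nabla_\nu\Phi$ by $r\xi_\mu\xi_\nu$ in the field equations and contracting with $-r$. A canonical field has $Z=-\xi^2$.

Let $p=\xi\cdot\partial\Phi$ and $q=h^{\mu\nu}\xi_\mu\xi_\nu=\xi^2+p^2/Y$. The terms of~\eqref{L} without $\kappa$ contribute
\begin{align}
Z_0&=-{\cal M}(r)\,\xi^2+198\eps|p|^2+2\eps(\re r\re p)^2,\label{Z0}\\
{\cal M}&=[f_1+\eps(X-U)](\re r)^2+f_2(\im r)^2\nonumber\\
&\quad+99\eps\re[r^2(\bar Y-U)].\nonumber
\end{align}
Using~\eqref{divJ} and $2\re r\re(rq)=\re q+\re(r^2q)$, the $\kappa$ term contributes
\begin{align}
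Z_\kappa&=\kappa'\re q+\re\big[r^2S_0^{\mu\nu}\xi_\mu\xi_\nu\big],\\
S_0^{\mu\nu}&=\kappa'h^{\mu\nu}+\frac2Y\big[(\kappa'\partial\phi\cdot\partial\Phi+\kappa\Pi)h^{\mu\nu}-\kappa\Pi^{\mu\nu}\big].\nonumber
\end{align}

With gravity, we follow~\cite{KGB} and eliminate $R_{\mu\nu}$ from~\eqref{divJ} by Einstein's equations. We allow any additional matter, coupled only to the metric, whose stress tensor is of lower differential order than its field equations and whose equations contain no curvature. Ordinary scalars, gauge fields and perfect fluids qualify. In harmonic gauge the full symbol is then block triangular. Gravitons propagate on the light cone, matter keeps its own cones, and $Z$ gains one more term. With $B^{\mu\nu}=\re(r\Phi^\mu\Phi^\nu/Y)$ and $B=B^\mu_{\ \mu}$, Eq.~\eqref{T} gives
\begin{equation}
\Mp^2\,\delta R_{\mu\nu}=\kappa\big[2\xi_{(\mu}B_{\nu)\rho}\xi^\rho-\xi^2(B_{\mu\nu}-\tfrac12Bg_{\mu\nu})\big].
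\end{equation}
The new term is $-\kappa B^{\mu\nu}\delta R_{\mu\nu}$, that is,
\begin{equation}
Z_g=\gamma\Big[\frac{2\beta^2-1+\re r^2}{4}\,\xi^2+\beta\frac{|p|^2}{|Y|}+\re\frac{r^2p^2}{Y}\Big],
\end{equation}
where $\beta=-\partial\Phi\cdot\partial\bar\Phi/|Y|$.

We add the three pieces and substitute $\xi^2=q-p^2/Y$ in the terms proportional to $r^2$. The result is
\begin{equation}
Z(\xi;r)=-w\,\xi^2+Q(\xi;r)+\re\big[r^2S(\xi)\big],
\label{Z}
\end{equation}
with $S(\xi)=(S_0^{\mu\nu}-vh^{\mu\nu})\xi_\mu\xi_\nu$ and
\begin{align}
w&=\tfrac12[f_1+f_2+\eps(X-U)]-\kappa'-\tfrac14\gamma(2\beta^2-1),\nonumber\\
v&=\tfrac12[f_1-f_2+\eps(X-U)]+99\eps(\bar Y-U)-\tfrac14\gamma,\nonumber\\
Q&=198\eps|p|^2+2\eps(\re r\re p)^2+\gamma\beta|p|^2/|Y|\nonumber\\
&\quad+\re\big[\big(\kappa'+r^2(v+\gamma)\big)p^2/Y\big].
\end{align}
Second derivatives of the background occur only in $S$. We will use just two facts about it: its contribution changes sign under $r\to ir$, and
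\begin{equation}
S^{\mu\nu}\Phi_\nu=0 .
\label{transverse}
\end{equation}

We call a background \emph{stable} at a point if there is a Lorentz frame, with time covector $\tau$, in which two conditions hold. First, $Z(\tau)>0$, so there is no ghost. Second, for every spatial $k\neq0$ the roots $\omega_1\leq\dots\leq\omega_4$ of $\det Z(k+\omega\tau)=0$ are real, with $\omega_2<\omega_3$. The excluded case $\omega_2=\omega_3$ is the threshold of a gradient instability. Any background with positive kinetic and gradient energy in some frame is stable in this sense, because each eigenvalue of $Z$ is then negative at $\omega=0$ and positive at $\omega\to\pm\infty$.

Stability implies
\begin{equation}
Z(k+\omega\tau)<0\qquad{\rm for}\quad\omega_2<\omega<\omega_3 .
\label{neg}
\end{equation}
Indeed, the determinant is positive on this interval, so $Z$ is definite there. By continuity its sign is the same for all $k$. To find the sign, solve the three linear equations $Z^{\mu\nu}\tau_\mu\xi_\nu=0$ for some $\xi\neq0$. Then $Z(\xi+\omega\tau)=Z(\xi)+\omega^2Z(\tau)$, and real roots with $\omega_2<\omega_3$ force $Z(\xi)<0$.

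{\it Stability Implies Subluminality}: We can now state the main result.

\smallskip
\noindent{\bf Theorem 1.} {\it Assume~\eqref{stiff}. Wherever a background is stable, $Z(n)>0$ for every timelike covector $n$. If $\kappa$ or $\kappa'$ is nonzero at that point, the same holds for null $n$.}
\smallskip

Thus all characteristics satisfy $|\omega|\leq|k|$ in every Lorentz frame, and signals stay within the light cone.

Suppose first that $\kappa=\kappa'=0$, so $Z=Z_0$. For fixed $r$, Eq.~\eqref{neg} makes the form $Z(\,\cdot\,;r)$ negative on the hyperplane orthogonal to $\tau$ with respect to that form. This hyperplane contains a spacelike covector, so~\eqref{Z0} requires ${\cal M}(r)>0$. Then~\eqref{Z0} is positive for timelike $\xi$. The remaining case takes four steps.

(i) \emph{We have $w>0$.} Average~\eqref{Z} over $r=1,i$. The term in $S$ cancels, leaving $\bar Z=-w\xi^2+\bar Q$. Here $\bar Q$ is a quadratic form in $\re p$ and $\im p$, so its rank is at most two. We have $\bar Z(\tau)>0$, and by~\eqref{neg} $\bar Z$ is negative definite on the hyperplane ${\cal N}$ that is $\bar Z$-orthogonal to $\tau$. Suppose $w\leq0$. Then $\bar Q(\tau)>0$, so $\bar Q$ has at most one negative direction and is nonnegative on some hyperplane. That hyperplane meets ${\cal N}$ in a nonzero spatial covector, on which $\bar Z\geq0$. This is a contradiction.

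(ii) \emph{The form $Q$ is large.} From $0<2w\leq\eps(X-U)+\Sigma$ and~\eqref{stiff},
\begin{equation}
X>\tfrac34U>0,\qquad w\leq\tfrac12\eps X .
\label{Xbound}
\end{equation}
By definition $\beta|Y|=2X-\re Y$. In the rest frame of $\phi$ one has $Y=(\dot\phi+i\dot\chi)^2+|\bm\nabla\chi|^2$, which gives $|Y|^2(1-\beta^2)=4X|\bm\nabla\chi|^2$. Therefore $|\beta|\leq1$ and $\re Y\geq2X-|Y|$. It follows that $|Y|\geq X$, and that
\begin{equation}
|Y-U|^2\leq|Y|^2+2U|Y|-2U^2\leq\tfrac32|Y|^2 .
\end{equation}
We also have $|X-U|\leq|Y|$ and $2\Sigma<\frac23\eps|Y|$. Hence
\begin{equation}
\gamma+|\kappa'|+|v+\gamma|\leq2\Sigma+\big(\tfrac12+\tfrac54\cdot99\big)\eps|Y|<126\,\eps|Y|,\nonumber
\end{equation}
and so, for every $r$,
\begin{equation}
Q(\xi;r)\geq72\,\eps|p|^2 .
\label{Qbound}
\end{equation}

(iii) \emph{The tensor $S$ is bounded.} On ${\cal N}$, Eqs.~\eqref{Xbound} and~\eqref{Qbound} give $144|p|^2<X\xi^2$. So ${\cal N}$ is spacelike, and we pass to the frame in which it consists of the purely spatial covectors. Put $\bm\eta=\bm\nabla\Phi/\dot\Phi$. Since $X\leq|\dot\Phi|^2$, we have $|\bm k\cdot\bm\eta|\leq|\bm k|/12$ for real $\bm k$. For any $\xi=(\xi_0,\bm k)$ it follows that
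\begin{equation}
|p|\geq|\dot\Phi|\Big(|\xi_0|-\frac{|\bm k|}{12}\Big),\qquad S(\xi)=S(\bm k-\xi_0\bm\eta).
\label{reduce}
\end{equation}
The second relation uses~\eqref{transverse}, and shows that $S$ is fixed by its spatial part.

Let $\|S\|$ be the maximum of $|S(\bm k)|$ over real unit vectors, attained at $\hat{\bm k}$. For complex vectors set $\|\bm\zeta\|=|\re\bm\zeta|+|\im\bm\zeta|$, so that $\|\bm\eta\|\leq\frac16$. By polarization, the bilinear form obeys $|S(\bm\zeta,\bm\zeta')|\leq\|S\|\,\|\bm\zeta\|\,\|\bm\zeta'\|$.

Normalize $\tau=(1,\bm\tau)$, with $|\bm\tau|<1$. By~\eqref{neg} there is a $\xi=(\omega,\hat{\bm k}+\omega\bm\tau)$ with $Z(\xi;r)<0$ for all $r$. Choosing $r$ so that $r^2S(\xi)=|S(\xi)|$ gives
\begin{equation}
72\eps|p|^2+|S(\xi)|<w\xi^2\leq\tfrac12\eps|\dot\Phi|^2(1+|\omega|)^2 .
\label{key}
\end{equation}
With~\eqref{reduce} this yields $|\omega|<(1+|\omega|)/6$, or $|\omega|<\frac15$. Now $S(\xi)=S(\hat{\bm k}+\bm\zeta)$, where $\bm\zeta=\omega(\bm\tau-\bm\eta)$ has $\|\bm\zeta\|<\frac14$. Thus $|S(\xi)|\geq(1-\frac12-\frac1{16})\|S\|$, and~\eqref{key} gives
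\begin{equation}
\|S\|<\tfrac{16}{7}\cdot\tfrac{18}{25}\,\eps|\dot\Phi|^2<2\eps|\dot\Phi|^2 .
\end{equation}

(iv) \emph{Conclusion.} Take $n=(1,\bm e)$ with $|\bm e|\leq1$. Then $-wn^2\geq0$, and~\eqref{Qbound} and~\eqref{reduce} give
\begin{equation}
Z(n;r)\geq\Big[72\big(\tfrac{11}{12}\big)^2-2\big(\tfrac76\big)^2\Big]\eps|\dot\Phi|^2>0 .
\end{equation}
This proves the theorem. No bound on the second derivatives of $\Phi$, on the curvature or on the matter density was assumed.

{\it An Explicit Model and Its Vacuum}: We now work in flat space, measure $\phi$ in units of an arbitrary mass scale, and take
\begin{equation}
f_1=1,\qquad f_2=5,\qquad V=-U/2 .
\label{model}
\end{equation}
The other functions are any smooth ones with the following properties.
\begin{itemize}
\item $U=0$ for $\phi\leq0$, $U>0$ for $\phi>0$, and $U=\phi^4$ for $\phi\geq1$.
\item $\eps$ is positive, is constant for $\phi\leq0$, and equals $50/\phi^4$ for $\phi\geq1$.
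\item $\kappa=0$ for $\phi\leq1$, $\kappa=\phi$ for $\phi\geq3$, and $0\leq\kappa'\leq2$.
\end{itemize}
Then $\Sigma\leq10<\eps U/4=12.5$ for $\phi\geq1$, so Theorem~1 applies. For $\phi\geq3$ the Lagrangian is dilation invariant, with $\Phi$ of weight one.

Every constant $\Phi$ with $\phi<0$ is a Poincar\'e-invariant vacuum. Near it, exactly,
\begin{equation}
{\cal L}=-\tfrac12(\partial\phi)^2-\tfrac52(\partial\chi)^2+\tfrac{\eps}{4}\big[X^2+99|Y|^2\big].
\end{equation}
Weak deformations are stable by continuity, and hence subluminal.

In terms of canonical fields $\pi^I$ the interaction is a sum of three squares, $\sum_a(G^a_{IJ}\,\partial\pi^I\!\cdot\partial\pi^J)^2$, built from $X$, $\re Y$ and $\im Y$. The $G^a$ span the real symmetric $2\times2$ matrices. The tree amplitude is
\begin{equation}
{\cal A}=2\sum_a\big(G^a_{12}G^a_{34}\,s^2+G^a_{13}G^a_{24}\,t^2+G^a_{14}G^a_{23}\,u^2\big).
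\end{equation}
For elastic scattering of real polarizations $e,e'$, its forward limit is $4s^2\sum_a(e\cdot G^ae')^2$. This is strictly positive, as analyticity requires~\cite{Adams}. Indeed, ${\cal A}$ is the low-energy limit of the tree exchange of three heavy scalars with real couplings. The $s^2t$ coefficient, which~\cite{DBI} required to be positive, vanishes here. The fully crossing-symmetric bounds allow this~\cite{crossing}.

{\it The Genesis Solution}: The symmetry $\chi\to-\chi$ allows us to set $\chi=0$. For later use we keep a flat FLRW metric with Hubble rate $H$. Write $\Delta=\dot\phi^2-U$ and $b=\kappa\dot\phi$, and define
\begin{equation}
D_\phi=f_1+100\eps\Delta,\qquad D_\chi=f_2-99\eps\Delta .
\end{equation}
With $P_0=\frac12f_1X-V+25\eps\Delta^2$, Eq.~\eqref{T} gives
\begin{equation}
\rho=XD_\phi-P_0+3Hb,\qquad P=P_0-\dot b .
\label{rhoP}
\end{equation}
Here $\Pi_{\mu\nu}=-H\dot\phi\,h_{\mu\nu}$, and the symbol~\eqref{Z} is diagonal. Its entries are $A_I\omega^2-C_Ik^2$, with
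\begin{align}
A_\phi&=D_\phi+200\eps X+\tfrac32\gamma, & C_\phi&=D_\phi+\frac{4Hb}{X}-\frac\gamma2,\nonumber\\
A_\chi&=D_\chi+198\eps X, & C_\chi&=D_\chi-\frac{4Hb}{X}-2\kappa'.
\label{AC}
\end{align}

For the model~\eqref{model} in flat space, and $\dot\phi\neq0$, the field equation is the conservation of
\begin{equation}
\rho=\big(\tfrac12+100\eps U\big)\Delta+75\eps\Delta^2 .
\label{energy}
\end{equation}
The branch $\Delta=0$ gives, for $\phi\geq3$, the exact solution
\begin{equation}
\bar\phi=\frac{1}{(-t)},\qquad \rho=0,\qquad P=X-\dot b=-\frac{2}{t^4},
\label{genesis}
\end{equation}
which violates the NEC. With $\varphi=\phi-\bar\phi$, the quadratic Lagrangian is
\begin{align}
{\cal L}_2={}&\tfrac12\Big[10001\Big(\dot\varphi^2+\frac{6}{t^2}\varphi^2\Big)-(\bm\nabla\varphi)^2\Big]\nonumber\\
&+\tfrac12\big[9905\,\dot\chi^2-3(\bm\nabla\chi)^2\big].
\end{align}
The derivative terms come from~\eqref{AC}. The mass terms are fixed by the shift symmetry of $\chi$ and by the time-translation mode $\varphi\propto t^{-2}$. As in~\cite{GG,DBI}, the growing mode of $\varphi$ at long wavelengths is just this time shift.

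To connect~\eqref{genesis} to the vacuum, take any energy density in the range
\begin{equation}
0<\rho<\frac{1}{198\,\sup\eps}\qquad({\rm interpolation}).
\end{equation}
Equation~\eqref{energy} has a unique positive root $\Delta(\phi)$, which is smooth and at most $2\rho$. The solution of $\dot\phi=\sqrt{U+\Delta}$ drifts through the vacua $\phi<0$ at a constant speed of at most $\sqrt{2\rho}$, and then rolls to large $\phi$. Along the entire trajectory,
\begin{equation}
A_\phi,A_\chi>0,\qquad C_\phi\geq1,\qquad C_\chi\geq1-198\eps\rho>0 .
\end{equation}
It is therefore stable at all times, and subluminal by Theorem~1. At large $\phi$, $\Delta$ tends to a constant. The solution then approaches a time translate of~\eqref{genesis}, with $\rho+P=-2\phi^4+{\cal O}(1)$. As in~\cite{EJK}, the obstruction of~\cite{Rubakov} is avoided because dilation invariance is broken at small $\phi$.

{\it Coupling to Cosmology}: With Einstein gravity,~\eqref{genesis} drives $H\simeq1/(3\Mp^2|t|^3)$ while $1\ll\phi\ll\Mp$. Condition~\eqref{stiff} holds as long as $\kappa^2\leq2\Mp^2$. Beyond that range we enlarge $\eps$ to maintain it, so that Theorem~1 holds for all field values. Much more general histories are also possible.

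\smallskip
\noindent{\bf Theorem 2.} {\it Let a scale factor $a(t)$ and a function $b(t)$ be smooth on an interval, with
\begin{equation}
{\cal F}\equiv-2\Mp^2\dot H+\dot b+Hb-\frac{b^2}{2\Mp^2}>0 .
\label{F}
\end{equation}
Then $a(t)$ is an exact, stable, spatially flat solution of Einstein gravity coupled to a theory~\eqref{L} that obeys~\eqref{stiff}.}
\smallskip

We use the inverse method of~\cite{LMR,IS}. Set $\phi=t$, $\chi=0$, $U=1$, $\kappa=b$, and
\begin{gather}
f_1=-2\Mp^2\dot H+\dot b-3Hb,\qquad f_2={\cal F}+2\dot b+4Hb,\nonumber\\
V=3\Mp^2H^2-\tfrac12f_1-3Hb .
\end{gather}
Choose any smooth $\eps>4\Sigma$. By~\eqref{rhoP} both Friedmann equations hold, and the $\phi$ equation follows from the Bianchi identity. By~\eqref{AC}, $A_\phi,A_\chi>0$ and $C_\phi=C_\chi={\cal F}>0$. This proves the theorem.

Inequality~\eqref{F} is the gradient stability condition of single-field kinetic gravity braiding, with $b$ its braiding coefficient~\cite{KGB,Dobre}. So every stable flat history driven by such a field, including the stable part of the bounce of~\cite{IS}, also occurs in a theory with no stable superluminal background.

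Theorem~2 also supplies a smooth exit. Writing $b=2\Mp^2(H-a/y)$ turns~\eqref{F} into
\begin{equation}
{\cal F}=\frac{2\Mp^2a}{y^2}\,(\dot y-a)>0 .
\end{equation}
On a half-line $t\geq t_0$, this holds for \emph{any} $a(t)$ if $y-\int_{t_0}^ta\,dt$ is chosen positive with positive derivative. Suppose $a\propto t^{1/2}$ at late times. Then $a/H-\int a\,dt$ has derivative $2a$ and grows without bound, so we may take $y=a/H$ eventually, which gives $b=0$. The Hubble rate can therefore follow the Genesis law for an arbitrarily long finite time and then pass stably to radiation-like expansion, after which the galileon term switches off.

This differs from the sudden matching used in~\cite{DBI}. A sudden halt of $\phi$ conserves $H-b/2\Mp^2$, which is negative on~\eqref{genesis}, so the explicit model does not meet that matching condition. Nor can the smooth exit be combined with an infinite static past, since the no-go theorem of~\cite{LMR} applies to our $\chi=0$ sector.

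{\it The Need for a Second Field}: No single-field theory $K(\phi,X)+G(\phi,X)\square\phi$ has Property 4 together with a stable, homogeneous, NEC-violating solution in flat space. This extends observations in~\cite{ESV,Kolevatov}. A background here means values of $\phi$ and its first two derivatives that satisfy the field equation at a point.

Let $m=\sqrt X$ and $u_\mu=-\partial_\mu\phi/m$, with expansion $\theta$, shear $\sigma_{ij}$ and acceleration $\dot u^\mu$. Up to a total derivative, the Lagrangian is ${\cal P}(\phi,m)+F(\phi,m)\theta$~\cite{fluid}. Put $\nu=F_{,m}$. The field equation is $\nabla\cdot[({\cal P}_{,m}+\nu\theta)u-\nu\dot u]={\cal P}_{,\phi}+F_{,\phi}\theta$. By the Raychaudhuri identity it becomes
\begin{equation}
A\dot m+\nu\big(\tfrac23\theta^2-\sigma_{ij}^2\big)+m\nu_{,m}\dot u^2+B_0\theta+B_1=0,
\end{equation}
where $A={\cal P}_{,mm}+\nu_{,m}\theta$ and the $B_i$ depend only on $(\phi,m)$. At $\dot u=0$ the symbol is $A\omega^2-C_{ij}k_ik_j$, with
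\begin{equation}
mC_{ij}=\big(\nu_{,m}\dot m+\tfrac43\nu\theta+B_0\big)\delta_{ij}-2\nu\sigma_{ij}.
\end{equation}
A homogeneous solution has $C_{ij}=C\delta_{ij}$ and $\rho+P=m^2C-d(m\nu)/dt$. Stable NEC violation thus requires $\nu\neq0$ at some point where $A,C>0$. Fix $(\phi,m)$ at such a point.

If $\nu_{,m}=0$, take $\sigma_{ij}=0$ and $\nu\theta$ large and positive. Otherwise eliminate $\dot m$, obtaining
\begin{equation}
mC_{ij}=\Big(\frac{B_2+\nu\nu_{,m}\sigma_{kl}^2}{A}+\frac{2\nu A}{3\nu_{,m}}\Big)\delta_{ij}-2\nu\sigma_{ij}.
\end{equation}
If $\nu\nu_{,m}>0$, take $\theta=0$ and large shear. If $\nu\nu_{,m}<0$, stability of the homogeneous solution forces $B_2>0$, and we take $\sigma_{ij}=0$ and $A\to0^+$. In each case $A$ and $C_{ij}$ are positive and the sound speed is arbitrarily large. In particular, the single-field models of~\cite{GG,SGG,Rubakov,EJK} all have stable superluminal backgrounds.

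{\it Quantum Corrections}: Multiply the Lagrangian of the model~\eqref{model} by $N\gg1$. This changes none of the flat-space results above, and the $L$-loop effective action scales as $N^{1-L}$. Around~\eqref{genesis}, a vertex with $n$ legs has at most $n+1$ derivatives. By dilation invariance, its strength at energy $E\gg\bar\phi$ is at most of order $N^{1-n/2}(E/\bar\phi)^{2n-3}$. The lowest strong coupling scale comes from $n=3$. Up to $N$-independent factors, which include powers of the sound speeds, it is
\begin{equation}
\Lambda_{\rm s}\sim N^{1/6}/|t| .
\end{equation}
This is parametrically above the rate $1/|t|$ of the background.

With a regulator that preserves dilations, the corrected equations still reduce on the $1/t$ ansatz to one algebraic equation for $X/\phi^4$. The classical root is simple because $A_\phi\neq0$. Order by order in $1/N$, the solution therefore persists, and so do the signs of $P$, $A_I$ and $C_I$. No symmetry protects holomorphy, however. Theorem~1 is an exact statement about~\eqref{L}, and loops generate other operators with relative coefficients of order $1/N$.

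We have shown that a theory can violate the NEC stably, reach that phase from a healthy vacuum, and have no superluminal mode on any stable background. Relative to~\cite{DBI}, the cost is a second field and the loss of conformal symmetry. The theory still has unstable backgrounds, as even $X+X^2$ does, and these lie outside its domain of validity. We have not constructed an ultraviolet completion. Any obstruction to one must be of a different kind from a superluminal characteristic on a stable background.

\end{document}
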